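# Drinfel'd–Ihara relations for the crystalline Frobenius without unipotence, and their exact domain of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ünver proved that the series $g(e_0,e_1)$ describing the crystalline Frobenius on unipotent connections on $\mathbb P^1\setminus\{0,1,\infty\}$ satisfies the Drinfel'd–Ihara relations. We extend the relations to Fuchsian connections that need not be unipotent and whose residues need not be small. We also determine the exact domain of convergence of $g$, and prove asymptotically optimal bounds for its coefficients in terms of weight and depth. As a by-product, for odd $p$ every $p$-adic multiple zeta value of weight $p$ is nonzero.

## 1. Introduction

Throughout, $p$ is any prime, $v$ is the valuation of $\mathbb C_p$ with $v(p)=1$, and
$$\kappa=\frac1{p-1},\qquad N_k=(p-1)p^k\quad(k\ge0).$$
We write $f[w]$ for the coefficient of a word $w$ in a series $f$. A word has *bidegree* $(a,b)$ if it has $a$ letters $e_0$ and $b$ letters $e_1$. Its *weight* is $|w|=a+b$ and its *depth* is $b$.

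### 1.1. Previous results

Let $\gamma$ be the de Rham path between the standard tangential base points at $0$ and $1$. Let $g=\gamma^{-1}F_*(\gamma)\in\mathbb Q_p\langle\!\langle e_0,e_1\rangle\!\rangle$. This series is group-like, and the numbers $p^{-|w|}g[w]$, for $w$ beginning with $e_0$ and ending with $e_1$, are the $p$-adic multiple zeta values. Ünver [Ün] proved that $g\in\mathrm{GRT}_1(\mathbb Q_p)$, that is,
$$g(B,A)\,g(A,B)=1,\tag{I}$$
$$g(C,A)\,g(B,C)\,g(A,B)=1\qquad(A+B+C=0),\tag{II}$$
$$g(x_{23},x_{34})\,g(x_{40},x_{01})\,g(x_{12},x_{23})\,g(x_{34},x_{40})\,g(x_{01},x_{12})=1.\tag{III}$$
Here the $x_{ij}$, $0\le i,j\le4$, satisfy
$$x_{ij}=x_{ji},\quad x_{ii}=0,\quad \sum_jx_{ij}=0,\quad [x_{ij},x_{kl}]=0\ \text{ if }\{i,j\}\cap\{k,l\}=\emptyset.\tag{1}$$
These are identities of formal series, so they concern unipotent connections.

It is now known that $g$ is a point of the unipotent motivic Galois group of $\mathbb Z$ [DG, Ya]. By Brown's theorem [Br2] and the recent proof of the Deligne–Drinfeld conjecture [OA, Wi], that group equals $\mathrm{GRT}_1$. So no further polynomial relations over $\mathbb Q$ are expected.

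The known refinements are arithmetic. Chatzistamatiou [Ch] proved, and Akagi–Hirose–Yasuda independently announced, that
$$v(g[w])\ \ge\ \min_{M\ge|w|}\bigl(M-v(M!)\bigr)=(1-\kappa)|w|+O(\log|w|).\tag{2}$$
See [Se, §2] for a current account. Jarossay [Ja] obtained further bounds in each fixed depth.

### 1.2. New results

Let $V$ be a finite-dimensional $\mathbb C_p$-vector space. For $A,B\in\operatorname{End}V$ put
$$\nabla_{A,B}=d-A\frac{dz}z-B\frac{dz}{z-1}.$$
Call a connection *$p$-convergent* if its Taylor series at the generic point converges on the closed polydisc of radius $|p|$. Every convergent isocrystal has this property.

A $p$-convergent $\nabla_{A,B}$ has a Frobenius pull-back $\mathcal F(A,B)$, a vector bundle on $\mathbb P^1$. We call $(A,B)$ *admissible* if this bundle is moreover trivial. This is exactly what is needed for the de Rham path to make sense on it. Ünver's definition then gives an operator $g(A,B)\in\mathrm{GL}(V)$; see §2.

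**Theorem A (the relations without unipotence).**

1. *Let $A+B+C=0$ and let $(A,B)$ be admissible. Then all six ordered pairs are admissible, (I) holds, and*
$$s(A)\,g(C,A)\,s(C)\,g(B,C)\,s(B)\,g(A,B)=1.$$
*Here $s=1$ for odd $p$, so this is (II). For $p=2$, $s(R)=\sum_n\binom Rn(-2)^n$, which is $1$ for nilpotent $R$.*

2. *Let $x_{ij}\in\operatorname{End}V$ satisfy (1), and suppose that the connection $d-\sum_{i<j}x_{ij}\,d\log(z_i-z_j)$ on $M_{0,5}$ is $p$-convergent. If three cyclically consecutive pairs in (III) are admissible, then all five are, and (III) holds.*

In the unipotent case all hypotheses are automatic, and one recovers Ünver's theorem. In §6 we give admissible pairs of arbitrarily large norm.

Next, define $\mathcal D_p\subset\mathbb R^2$ by the inequalities
$$N_k(1+\alpha)+\beta>k+\kappa,\qquad N_k(1+\beta)+\alpha>k+\kappa\qquad\text{for all }k\ge0,\tag{3}$$
and define $\overline{\mathcal D}_p$ by the corresponding weak inequalities. Define a symmetric function $h$ on pairs of positive numbers by
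$$h(a,b)=\begin{cases}(1-\kappa)(a+b),& b\le a\le(p-1)b,\\[2pt] a-kb-\kappa^2p^{-k}a,& N_kb\le a\le N_{k+1}b.\end{cases}$$
The formulas agree on overlaps. Let $\nu(a,b)$ be the minimum of $v(g[w])$ over the words of bidegree $(a,b)$.

**Theorem B (optimal valuations).**

1. *For $(\alpha,\beta)\in\overline{\mathcal D}_p$ and $(a,b)\ne(0,0)$ we have $\nu(a,b)\ge\kappa-a\alpha-b\beta$. In particular $\nu(a,b)\ge h(a,b)+\kappa$ for $a,b\ge1$.*

2. *The equality $\nu(a,b)=h(a,b)+\kappa$ holds for $(a,b)=p^j(N_k,1)$, for all $j,k\ge0$ with $N_k$ even.*

3. *For each $R\ge1$ we have $\nu(a,b)=h(a,b)+O(\log(a+b))$ as $a+b\to\infty$ with $R^{-1}\le a/b\le R$.*

4. *If $p$ is odd and $w$ has weight $p$ and depth $b$, $1\le b\le p-1$, then $g[w]\equiv p^{p-1}/b\pmod{p^p}$.*

Put $r_p=\max(2,p-1)$. On every ray with $a/b\notin[r_p^{-1},r_p]$, part 1 improves (2) by an amount linear in the weight. On the other rays, part 3 shows that (2) is optimal up to a logarithm. A simple consequence of part 1 is that a $p$-adic multiple zeta value of weight $n$ and depth $d$ has valuation greater than $-d\,(3+\log_p(n/d))$.

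In a non-archimedean Banach algebra write $v=-\log_p\|\cdot\|$. Call a pair $(A,B)$ *small* if $v(A)\ge\alpha$ and $v(B)\ge\beta$ for some $(\alpha,\beta)\in\mathcal D_p$.

**Theorem C (exact domain of convergence).**

1. *In any non-archimedean Banach $\mathbb Q_p$-algebra, the series $g(A,B)$ converges for every small pair. Each of (I), (II), (III) holds whenever the pairs occurring in it are small.*

2. *If $(\alpha,\beta)\notin\mathcal D_p$, there are elements $A,B$ of such an algebra with $v(A)=\alpha$ and $v(B)=\beta$ for which the series diverges.*

3. *If $A,B$ are matrices with entries of absolute value less than $p^{1-\kappa}$, then $(A,B)$ is small and admissible, and the series converges to the operator of Theorem A.*

### 1.3. Methods

Gluing pull-backs by local Frobenius lifts is standard [De, §11], [Ka]. The use of the boundary pentagon goes back to Drinfel'd [Dr] and Ihara, and we use Brown's dihedral coordinates [Br1]. The recursion in §4 is the usual one for Birkhoff factorization, as in [CK].

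Two ingredients are added. A Chern class argument replaces unipotence. And the Birkhoff factorization is carried out on a circle inside a singular residue disc, with radius adapted to the bidegree.

## 2. The Frobenius pull-back

Let $X$ be $\mathbb P^1$ with boundary $\{0,1,\infty\}$, or $\overline M_{0,5}$ with its ten boundary lines. Both are smooth and projective over $\mathbb Z_p$, and the boundary $\partial$ has relative simple normal crossings.

A *chart* is an affine open $U\subset X$ meeting the special fibre, together with units $u_j$ on $U\setminus\partial$ such that the $d\log u_j$ form a basis of $\Omega^1_U(\log\partial)$. The $\mathbb C_p$-points reducing into $U$ form an affinoid. Its supremum norm is the Gauss norm at the generic point of the special fibre, so it does not change when $U$ is shrunk.

Let $\nabla$ be an integrable logarithmic connection on $V\otimes\mathcal O_X$. On a chart, formal parallel transport from $(u_j)$ to $(u_j(1+\xi_j))$ is a series $\sum_nG_n\xi^n$. Its coefficients are determined by $\prod_j\binom{\theta_j}{n_j}f=G_nf$ for horizontal $f$, where $\theta_j=u_j\partial/\partial u_j$. They are regular on the whole chart.

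We say that $\nabla$ is *$p$-convergent* if $p^{|n|}G_n\to0$ in the Gauss norm. Equivalently, away from the boundary the transport converges on the closed tube of radius $|p|$ around the diagonal. The condition is therefore independent of the chart. It is also invariant under rational changes of basis. It holds in particular in two cases:

- The residues generate a nilpotent algebra. Then the $G_n$ come from iterated integrals of bounded length, so $v(G_n)\ge-O(\log|n|)$.
- The prime $p$ is odd and the connection matrix has Gauss norm at most $1$ in some rational basis. Then $n!\,G_n$ is bounded in that basis.

A *lift* on $U$ is an endomorphism $\phi$ of the $p$-adic completion of $U$ that reduces to Frobenius and satisfies $\phi^*f\in f^p(1+p\widehat{\mathcal O})$ for local equations $f$ of the boundary components. We extend lifts $\mathbb C_p$-linearly. They exist locally: use the translates of the explicit lifts below by automorphisms of $(X,\partial)$.

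For two lifts $\phi,\psi$, the functions $\xi_j=\psi^*u_j/\phi^*u_j-1$ are divisible by $p$. If $\nabla$ is $p$-convergent, the series
$$T_{\psi\phi}=\sum_n\phi^*(G_n)\,\xi^n\tag{4}$$
therefore converges. It is independent of the coordinates, is horizontal from $\phi^*\nabla$ to $\psi^*\nabla$, and satisfies $T_{\chi\psi}T_{\psi\phi}=T_{\chi\phi}$. Indeed, these identities can be checked away from the boundary, where they are the usual properties of parallel transport.

The $T_{\psi\phi}$ glue the local pull-backs to a vector bundle $\mathcal F$ with an integrable logarithmic connection. By rigid GAGA both are algebraic over $\mathbb C_p$. Each lift $\phi$ gives a local trivialization $\mathcal F\simeq V\otimes\mathcal O$.

On $\mathbb P^1$ we use the lifts
$$\phi_0(z)=z^p\ \text{ on }|z-1|\ge1,\qquad\phi_1(z)=1-(1-z)^p\ \text{ on }|z|\ge1,$$
where both sets contain $\infty$.

**Definition.** Let $(A,B)$ be admissible and $\mathcal F=\mathcal F(A,B)$. Then $g(A,B)$ is the composite
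$$V\overset{\phi_0}{\simeq}\mathcal F|_{0}\xleftarrow{\ \sim\ }H^0(\mathbb P^1,\mathcal F)\xrightarrow{\ \sim\ }\mathcal F|_{1}\overset{\phi_1}{\simeq}V.$$

Suppose that $A,B$ generate a nilpotent algebra. Then $\mathcal F$ is an iterated extension of trivial bundles, hence trivial, and the operator just defined is the value of Ünver's series. Indeed, by definition $F_*(\gamma)$ acts on a connection as $\gamma$ acts on its Frobenius pull-back, namely through global sections. Also, the principal parts of $\phi_0$ and $\phi_1$ fix the two standard tangent vectors, so the identifications of tangential fibres in [Ün] are the ones above.

## 3. Proof of Theorem A

### 3.1. The 2-cycle and 3-cycle relations

Put $R_0=A$, $R_1=B$, $R_\infty=C$. For $\{i,j,k\}=\{0,1,\infty\}$, let $z_{ij}$ be the coordinate taking the values $0,1,\infty$ at $i,j,k$. In this coordinate the connection is $\nabla_{R_i,R_j}$. The construction of $\mathcal F$ is intrinsic, so all six pairs are admissible.

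Let $\iota_{ij}:H^0(\mathcal F)\to V$ be evaluation at $i$ in the trivialization given by the lift $z_{ij}\mapsto z_{ij}^p$. Since $z_{ji}=1-z_{ij}$, we have
$$g(R_i,R_j)=\iota_{ji}\iota_{ij}^{-1}.$$
This gives (I).

We also have $z_{ik}=z_{ij}/(z_{ij}-1)$. So the lift $z_{ik}\mapsto z_{ik}^p$ sends $z_{ij}$ to $z_{ij}^p(1+\xi)$, where $1+\xi$ has the value $(-1)^{p-1}$ at $i$. At that point $G_n=\binom{R_i}n$. Thus (4) gives $\iota_{ik}=s(R_i)\iota_{ij}$, and the six-term product in part 1 telescopes to $1$. For $p=2$ and nilpotent $R$ we have $s(R)=\exp(R\log(-1))=1$.

### 3.2. The pentagon

Write a point of $M_{0,5}$ as $(z_0,\dots,z_4)=(0,u_0,1,u_1^{-1},\infty)$, and put
$$u_2=\frac{1-u_0}{1-u_0u_1},\qquad u_3=1-u_0u_1,\qquad u_4=\frac{1-u_1}{1-u_0u_1}.$$
With indices in $\mathbb Z/5$, these satisfy $u_i+u_{i+2}u_{i+3}=1$. The dihedral permutations of the indices are induced by automorphisms of $S=\overline M_{0,5}$. The surface $S$ is the blow-up of $(\mathbb P^1)^2$ at $(u_0,u_1)=(0,\infty),(1,1),(\infty,0)$.

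Let $L_{2j}$ be the boundary line $\{z_j=z_{j+1}\}$, and put $X_{2j}=x_{j,j+1}$. The five lines $L_i$ form a cycle with corners $c_i=L_i\cap L_{i+1}$. The forms $d\log u_i$ are a basis of the global logarithmic forms, and $\operatorname{ord}_{L_j}u_i=\delta_{ij}$. The connection of part 2 is therefore
$$\nabla=d-\sum_iX_i\,d\log u_i.$$
Let $\mathcal F$ be its Frobenius pull-back. Around $c_i$ we have the chart
$$\operatorname{Spec}\mathbb Z_p\Bigl[u_i,u_{i+1},\frac1{(1-u_i)(1-u_{i+1})(1-u_iu_{i+1})}\Bigr],$$
with the lift $\psi_i:(u_i,u_{i+1})\mapsto(u_i^p,u_{i+1}^p)$.

**Lemma 1.** *The connection $\nabla_{X_{i-1},X_{i+1}}$ is $p$-convergent. In the coordinate $z=u_{i-1}$ on $L_i$ there is an isomorphism $\mathcal F|_{L_i}\simeq\mathcal F(X_{i-1},X_{i+1})$ that takes the trivializations given by $\psi_{i-1},\psi_i$ to those given by $\phi_0,\phi_1$.*

*Proof.* By symmetry take $i=1$, and use the coordinates $(u_0,u_1)$. On $L_1$ we have $u_0=z$, $u_2=1-z$ and $u_3=u_4=1$. So the restrictions $G_{(n,0)}|_{L_1}$ are the Taylor coefficients of $\nabla_{X_0,X_2}$. Restriction does not increase supremum norms, so this connection is $p$-convergent.

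At the point $z=\infty$ of $L_1$, the functions $(u_0^{-1},u_0u_1)$ are coordinates on a chart of the same shape as above, and $\psi_0$ raises both to the $p$-th power. Hence $\psi_0$ extends to a lift on a neighbourhood of $L_1\setminus\{1\}$. Symmetrically, $\psi_1$ extends to a neighbourhood of $L_1\setminus\{0\}$. Their restrictions to $L_1$ are $\phi_0$ and $\phi_1$.

Both lifts send $u_1$ to $u_1^p$. So only the terms $G_{(n,0)}$ contribute to (4), and $T_{\psi_1\psi_0}|_{L_1}=T_{\phi_1\phi_0}$ on $|z|=|z-1|=1$. By the identity theorem this holds on the whole overlap. ∎

**Lemma 2.** *The classes $c_1(\mathcal F)$ and $\mathrm{ch}_2(\mathcal F)$ are numerically zero.*

*Proof.* We use the residue formula [EV, Appendix B]. For a bundle on a smooth projective surface in characteristic zero, with an integrable logarithmic connection having residues $-R_D$ along the components $D$ of a simple normal crossings divisor, it states that
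$$c_1=\sum_D\operatorname{tr}(R_D)\,[D],\qquad2\,\mathrm{ch}_2=\sum_{D,D'}\operatorname{tr}(R_DR_{D'})\,(D\cdot D').$$
For $\nabla$ the $R_D$ are constant matrices, and both sums vanish because the bundle is trivial.

For a lift $\phi$ and a local boundary equation $f$, the form $\phi^*d\log f-p\,d\log f$ is regular. So in the trivialization given by any lift, the residues of $\mathcal F$ are $-pR_D$. The two sums for $\mathcal F$ are thus $p$ and $p^2$ times those for $\nabla$. ∎

**Lemma 3.** *If $\mathcal F$ is trivial on $L_0$, $L_1$ and $L_2$, then it is trivial on $S$.*

*Proof.* The forgetful morphism $\pi=u_0u_1:S\to\mathbb P^1$ has the fibre $L_0+L_1$ over $0$ and the section $L_2$. Let $r=\dim V$ and $\mathcal G=\pi_*\mathcal F$.

The two lines of the fibre meet transversally in one point. So $\mathcal F$ is trivial on this fibre and has no $H^1$ there. By cohomology and base change, $R^1\pi_*\mathcal F$ has finite length $l\ge0$, the bundle $\mathcal G$ has rank $r$, and the map $\pi^*\mathcal G\to\mathcal F$ is an isomorphism near that fibre.

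By Lemma 2, Riemann–Roch and the Leray spectral sequence,
$$r=\chi(\mathcal F)=\deg\mathcal G+r-l.$$
So $\deg\mathcal G=l$. The determinant of $\pi^*\mathcal G\to\mathcal F$ then vanishes on an effective divisor numerically equivalent to $-l$ times a fibre. Intersecting with an ample class shows that this divisor is zero.

Hence $\mathcal F\simeq\pi^*\mathcal G$. Restricting to the section $L_2$ shows that $\mathcal G$ is trivial. ∎

The factors in (III) are $g(X_{i-1},X_{i+1})$ for $i=5,4,3,2,1$, in this order. By Lemmas 1 and 3 and cyclic symmetry, the hypothesis of part 2 implies that $\mathcal F$ is trivial. So all five pairs are admissible.

Let $\iota_i:H^0(S,\mathcal F)\to V$ be evaluation at $c_i$ in the trivialization given by $\psi_i$. It is an isomorphism, and Lemma 1 gives
$$g(X_{i-1},X_{i+1})=\iota_i\,\iota_{i-1}^{-1}.$$
The product in (III) therefore telescopes to $1$. This proves Theorem A. ∎

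## 4. Lower bounds for the valuations

### 4.1. Factorization on a variable circle

Apply §2 to the algebra $\mathbb C_p\langle\!\langle e_0,e_1\rangle\!\rangle$, truncated in an arbitrary weight, with $e_0,e_1$ acting by left multiplication. Put $t=1-z$ and $Y=T_{\phi_0\phi_1}$.

The global section of $\mathcal F$ with value $1$ at $z=1$ is a pair of series $P_0,P_1$ with $P_i[\emptyset]=1$. Their coefficients are analytic on $|t|\ge1$ and on $|1-t|\ge1$ respectively, and
$$P_0=YP_1,\qquad P_1|_{t=0}=1,\qquad g^{-1}=P_0|_{t=1}.\tag{5}$$

To compute $Y$, set
$$y=\frac{1-(1-t)^p-t^p}{t^p}\in p\,t^{1-p}\,\mathbb Z[t],\qquad c=\frac{t^p}{1-t^p}.$$
Then $1-\phi_0(z)=(1-\phi_1(z))(1+y)$ and $\phi_0(z)=\phi_1(z)(1-cy)$. So $Y$ is the power series solution, with $c$ held constant, of
$$\frac{dY}{dy}=\Bigl(\frac{e_1}{1+y}-\frac{c\,e_0}{1-cy}\Bigr)Y,\qquad Y|_{y=0}=1.$$
For a word $w$ of weight $n\ge1$, with letters numbered from the right, this gives
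$$Y[w]=\sum_{m_1,\dots,m_n\ge1}\frac{\pm\,c^{M_0}\,y^{M}}{m_1(m_1+m_2)\cdots(m_1+\dots+m_n)}.\tag{6}$$
Here $M=\sum m_i$, and $M_0$ is the sum of the $m_i$ over the positions of the letter $e_0$. If $w$ has bidegree $(a,b)$, the term with all $m_i=1$ is $(-c)^ay^n/n!$.

Fix a real $\rho\in[0,\kappa)$ and a rational $\rho_0\in(\rho,\kappa)$. On the affinoid
$$W=\{0\le v(t)\le\rho_0,\ |1-t|=1\}$$
we have $v(c)\ge0$ and $v(y)\ge1-(p-1)\rho_0>0$. The denominators in (6) have valuation at most $n\log_pM$, so (6) converges uniformly on $W$.

The coefficients of $P_1$ are also analytic on $W$. Hence $P_0=YP_1$ extends $P_0$ analytically to the disc $v(t)\le\rho_0$ around $\infty$.

Expand all coefficients as Laurent series on the annulus $0<v(t)\le\rho_0$, where they are bounded. Put
$$v_\rho\Bigl(\sum_ja_jt^j\Bigr)=\inf_j\,\bigl(v(a_j)+j\rho\bigr).$$
Then $v_\rho(ff')\ge v_\rho(f)+v_\rho(f')$, and
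$$v_\rho(c)=p\rho,\qquad v_\rho(y)=\varepsilon:=1-(p-1)\rho.$$

**Lemma 4.** *Let $\mu$ be a real function on words with $\mu(\emptyset)=0$ and $\mu(w'w'')\le\mu(w')+\mu(w'')$. Suppose that $v_\rho(Y[w])\ge\mu(w)$ for all $w$. Then $v_\rho(P_i[w])\ge\mu(w)$ and $v(g^{\pm1}[w])\ge\mu(w)$ for all $w$.*

*Proof.* For $w\ne\emptyset$, equation (5) reads
$$P_0[w]-P_1[w]=\sum_{w=w'w'',\ w'\ne\emptyset}Y[w']\,P_1[w''].\tag{7}$$
By induction on $|w|$, the right side has $v_\rho\ge\mu(w)$. The series $P_0[w]$ involves only powers $t^j$ with $j\le0$, and $P_1[w]$ only those with $j>0$. So each of them has $v_\rho\ge\mu(w)$.

Since $\rho\ge0$, every Laurent coefficient of $P_0[w]$ has valuation at least $\mu(w)$. Evaluating at $t=1$ gives the bound for $g^{-1}$. The geometric series gives it for $g$. ∎

The denominator in (6) divides $M!$. So Lemma 4 applies with $\rho=0$ and $\mu(w)=\min_{M\ge|w|}(M-v(M!))$, which reproves (2). The improvement comes from taking $\rho>0$.

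### 4.2. Proof of Theorem B(1)

Let $\sigma(m)$ be the sum of the base $p$ digits of $m$, so that $v(m!)=\kappa(m-\sigma(m))$.

**Lemma 5.** *Put $f(m)=m(\varepsilon-\kappa)+v((m-1)!)$. For all $m\ge1$,*
$$f(m)\ge\min_{k\ge0}\,(p^k\varepsilon-k-\kappa).$$

*Proof.* We have $f(m)=m\varepsilon-\kappa-\kappa\,\sigma(m-1)$. In particular $f(p^k)=p^k\varepsilon-k-\kappa$.

For $p^k\le m\le p^{k+1}$, write $m-1=jp^k+r$ with $0\le j\le p-1$ and $0\le r<p^k$. We claim that
$$\sigma(m-1)=j+\sigma(r)\le k(p-1)+\frac{m-p^k}{p^k}.$$
If $r=p^k-1$, this is an equality. Otherwise it follows from $\sigma(r)\le k(p-1)-1$.

The right side is affine in $m$, and equality holds at both endpoints. Hence $f(m)\ge\min(f(p^k),f(p^{k+1}))$. ∎

Let $(\alpha,\beta)\in\overline{\mathcal D}_p$. Letting $k\to\infty$ in the defining inequalities shows that $\alpha,\beta>-1$. We prove the bound for both $g$ and $g^{-1}$, so by (I) we may assume $\alpha\le\beta$.

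The point $(\kappa-1,\kappa-1)$ lies in $\overline{\mathcal D}_p$, because $p^k\ge k+1$. The bound at that point implies the bound whenever $\alpha,\beta\ge\kappa-1$. So we may also assume $\alpha\le\kappa-1$. Choose
$$\rho=\kappa-1-\alpha\in[0,\kappa),\qquad\text{so that}\qquad\varepsilon=(p-1)(1+\alpha).$$

The quotient of $M!$ by the denominator in (6) is a product of blocks of $m_i-1$ consecutive integers. It is therefore divisible by $\prod(m_i-1)!$. Also $v(M!)\le\kappa(M-1)$. So each term of (6) has $v_\rho$ at least
$$\kappa+\sum_{\text{letters }e_0}\bigl(f(m_i)+p\rho\,m_i\bigr)+\sum_{\text{letters }e_1}f(m_i).$$

Since $\varepsilon-\kappa+p\rho=-\alpha\ge0$, each summand of the first sum is at least $-\alpha$. Since $p^k\varepsilon=N_k(1+\alpha)$, Lemma 5 and the definition of $\overline{\mathcal D}_p$ show that each summand of the second sum is at least $-\beta$.

Lemma 4 now applies with $\mu(w)=\kappa-a\alpha-b\beta$ for $w\ne\emptyset$. This proves the first assertion.

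The points $(\kappa^2p^{-k}-1,\,k)$ also lie in $\overline{\mathcal D}_p$. Indeed, the first family of inequalities reduces to $p^i\ge1+i(p-1)$ for $i\in\mathbb Z$, and the second family follows from the first when $\alpha\le\beta$. These points, their mirror images and $(\kappa-1,\kappa-1)$ give $\nu\ge h+\kappa$. ∎

### 4.3. Proof of Theorem B(4)

Take $\rho=0$ and $p$ odd. By the remark after Lemma 4, the coefficients of $Y$, $P_1$ and $g^{\pm1}$ at a word of weight $n<p$ have valuation at least $n$. Moreover $M-v(M!)\ge p$ for $M>p$.

Let $w$ have bidegree $(a,b)$ with $a+b=p$. Then (6) and (7) give
$$P_0[w]-P_1[w]\equiv\frac{(-c)^ay^p}{p!},\qquad g[w]\equiv-g^{-1}[w]\pmod{p^p}.$$
Write $y=p\,t^{-p}\Lambda(t)$. Then $\Lambda(t)\equiv\sum_{j=1}^{p-1}t^j/j\pmod p$. With $q=t^p$, Wilson's theorem gives
$$\frac{(-c)^ay^p}{p!}\equiv-p^{p-1}(-1)^a\,\Lambda(q)\,q^{-b}(1-q)^{-a}\pmod{p^p}.$$
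To obtain $g^{-1}[w]$, we sum the coefficients of the non-positive powers of $q$. Thus
$$g[w]\equiv p^{p-1}(-1)^a\,[q^b]\bigl(\Lambda(q)(1-q)^{-a-1}\bigr)\pmod{p^p}.$$
Modulo $(p,q^p)$ we have $(1-q)^{-a-1}\equiv(1-q)^{b-1}$. The required coefficient is therefore congruent to
$$\sum_{j=1}^b\frac{(-1)^{b-j}}j\binom{b-1}{j-1}=\frac1b\sum_{j=1}^b(-1)^{b-j}\binom bj=\frac{(-1)^{b-1}}b.$$
Since $a+b-1$ is even, the claim follows. ∎

## 5. Optimality and convergence

### 5.1. Proof of Theorem B(2) and B(3)

We use the known depth-one formula [Co, Fu1, Fu2]. For odd $n\ge3$,
$$g[e_0^{n-1}e_1]=\pm\,p^nL_p(n,\omega^{1-n}),\tag{8}$$
where $L_p$ is the Kubota–Leopoldt function and $\omega$ is the Teichmüller character. We also use two standard facts about $L_p$ [Wa, Ch. 5].

- We have $v((s-1)L_p(s,\mathbf 1))=-1$ for $s\in1+2\mathbb Z_p$. This follows by continuity from the von Staudt–Clausen theorem at $s=1-m$, for $m$ a positive even multiple of $p-1$.
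- For even $i$, the function $L_p(s,\omega^i)$ has finitely many zeros in $\mathbb Z_p$. So (8) is nonzero for all large odd $n$.

Since $g$ is group-like, $g[w]g[w']$ is the value of $g$ on the shuffle product of $w$ and $w'$. The $i$-th shuffle power of a nonempty word is divisible by $i!$. For nonzero bidegrees $\mathbf n,\mathbf n'$ it follows that
$$\nu(\mathbf n+\mathbf n')\le\nu(\mathbf n)+\nu(\mathbf n'),\qquad\nu(i\mathbf n)\le i\,\nu(\mathbf n)-v(i!).\tag{9}$$
Also $\nu(a,b)=\nu(b,a)$, by (I) and the fact that inverting a group-like series reverses words up to sign.

Let $\mathcal E$ be the set of vectors $(N_k,1)$ and $(1,N_k)$ with $N_k$ even, ordered by slope. The parity condition excludes only $p=2$, $k=0$. The function $h$ is linear on the cone spanned by any two consecutive vectors of $\mathcal E$.

By (8) with $n=N_k+1$,
$$\nu(N_k,1)\le N_k-k=h(N_k,1)+\kappa.$$
So (9) gives
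$$\nu(i\mathbf n)\le h(i\mathbf n)+\kappa\,\sigma(i)\qquad(\mathbf n\in\mathcal E,\ i\ge1).\tag{10}$$
Taking $i=p^j$ and using part 1 proves part 2.

For part 3, cover the sector $(2R)^{-1}\le a/b\le2R$ by finitely many of these cones. Let $\Delta$ be a common multiple of the determinants of their pairs of generators.

The bidegrees with $\nu<\infty$ form a monoid. It contains $(2m,1)$ and $(1,2m)$ for all large $m$, and these vectors generate $\mathbb Z^2$ as a group. So the monoid surjects onto the finite group $(\mathbb Z/\Delta)^2$. Fix a representative $\mathbf r$ with $\nu(\mathbf r)<\infty$ in each class.

Let $a+b$ be large with $R^{-1}\le a/b\le R$, and let $\mathbf r$ represent the class of $(a,b)$. Then $(a,b)-\mathbf r$ lies in $\Delta\mathbb Z^2$ and in one of the chosen cones. Hence $(a,b)=\mathbf r+i\mathbf n+j\mathbf n'$ with integers $i,j\ge0$ and consecutive $\mathbf n,\mathbf n'\in\mathcal E$. By (9) and (10),
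$$\nu(a,b)\le\nu(\mathbf r)+h\bigl((a,b)-\mathbf r\bigr)+\kappa\bigl(\sigma(i)+\sigma(j)\bigr).$$
Since $h$ is Lipschitz on the larger sector, the right side is $h(a,b)+O(\log(a+b))$. Part 1 gives the matching lower bound. ∎

### 5.2. Proof of Theorem C

**Part 1.** Let $(\alpha,\beta)\in\mathcal D_p$. Since $\alpha,\beta>-1$, all but finitely many of the inequalities (3) hold throughout a neighbourhood of this point. Hence $(\alpha-\delta,\beta-\delta)\in\overline{\mathcal D}_p$ for some $\delta>0$. Theorem B(1) gives
$$v\bigl(g[w]\,w(A,B)\bigr)\ge\kappa+\delta|w|\qquad(w\ne\emptyset),$$
so the series converges.

The relations (I)–(III) hold degree by degree in the universal graded algebras, by Theorem A applied to their truncations. Convergent series in a non-archimedean Banach algebra can be multiplied and regrouped by degree. So the relations hold for the sums.

**Part 2.** Complete $\mathbb Q_p\langle e_0,e_1\rangle$ for the valuation
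$$v\Bigl(\sum_wa_ww\Bigr)=\min_w\bigl(v(a_w)+a\alpha+b\beta\bigr),$$
where $(a,b)$ is the bidegree of $w$. Take $(A,B)=(e_0,e_1)$.

One of the inequalities (3) fails. We may assume it has $N_k$ even, because for $p=2$ the inequality with $k=0$ follows from the two with $k=1$. So there is $\mathbf n=(n_0,n_1)\in\mathcal E$ with
$$h(\mathbf n)+n_0\alpha+n_1\beta\le0.$$
By (10), the part of $g$ of bidegree $p^j\mathbf n$ has valuation at most $\kappa$ for every $j$. Thus the homogeneous components of $g$ do not tend to zero.

**Part 3.** Let $v(A),v(B)\ge\kappa-1+\delta$ with $\delta>0$. The pair is small because $(\kappa-1,\kappa-1)\in\overline{\mathcal D}_p$.

The matrix $n!\,G_n$ is a polynomial of degree at most $n$ in $A,B$, whose coefficients have Gauss norm at most $1$. So the degree $j$ part of $p^nG_n$ has valuation at least
$$n(1-\kappa)+j(\kappa-1+\delta)\ge j\delta.$$
For fixed $j$, it tends to zero as $n\to\infty$, by the nilpotent case. Hence $\nabla_{A,B}$ is $p$-convergent, and its transition matrix is the sum of the series $Y(A,B)$.

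Now apply §4.2 with $\alpha=\beta=\kappa-1$, so that $\rho=0$. The valuation $v_0$ is the Gauss valuation, which computes the supremum norm on both charts. By Lemma 4, the series $P_0(A,B)$ and $P_1(A,B)$ converge on their charts and satisfy $v(P_i-1)>0$. They are therefore invertible.

By (5) they trivialize $\mathcal F(A,B)$, and the operator $g(A,B)$ equals $P_0(A,B)^{-1}|_{t=1}$. This is the sum of the series $g$. ∎

## 6. Two complements

### 6.1. Admissible pairs that are not small

Theorem A is not contained in Theorem C. Let $p$ be odd and $|\lambda|\ge1$, and put
$$A_\lambda=\begin{pmatrix}-1&\lambda&0\\0&0&\lambda\\0&0&0\end{pmatrix},\qquad B_\lambda=\begin{pmatrix}0&0&0\\\lambda&0&0\\0&-\lambda&-1\end{pmatrix}.$$
Consider the rational basis
$$f_1=\lambda\Bigl(\frac1z,\,0,\,\frac1{1-z}\Bigr)^{T},\qquad f_2=(0,1,0)^T,\qquad f_3=\lambda^{-1}(1,0,0)^T.$$
The operator $\nabla_{d/dz}$ sends these vectors to $0$, $-f_1$ and $f_3/z-f_2/(z-1)$. So the connection matrix in this basis has Gauss norm $1$.

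The norm stays at most $1$ for
$$(A,B)=(A_\lambda+\lambda^{-2}A',\ B_\lambda+\lambda^{-2}B'),$$
where $A',B'$ are any integral matrices. All these pairs are therefore $p$-convergent, uniformly on each closed annulus $1\le|\lambda|\le p^m$.

Fix $A',B'$. The bundles $\mathcal F(A,B)$ form an analytic family over such an annulus. They are trivial for $|\lambda|=1$ by Theorem C(3), so they all have degree zero. They are non-trivial exactly where $H^1(\mathcal F(-1))\ne0$. By semicontinuity this is a proper closed analytic subset of the annulus, hence finite. So $(A,B)$ is admissible for $\lambda$ outside a discrete set.

On the other hand, $|\operatorname{tr}(A^2B^2)|=|\lambda|^4$ for $|\lambda|>1$. Thus $\|A\|\,\|B\|\ge|\lambda|^2$ in every operator norm. Small pairs have $\|A\|\,\|B\|<p^2$, so these pairs are not small once $|\lambda|\ge p$.

### 6.2. Other normalizations

Let $\Phi$ be Furusho's $p$-adic KZ associator, and let $\Psi=\Phi_{\mathrm{De}}(pe_0,pe_1)$ be the rescaled Deligne associator. Both lie in $\mathrm{GRT}_1(\mathbb Q_p)$, and they are determined by (see [Fu2])
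$$\Phi=g\cdot\Phi(pe_0,\,p\,g^{-1}e_1g),\qquad g\cdot\Psi(e_0,\,g^{-1}e_1g)=1.$$

These equations express $(1-p^{|w|})\Phi[w]-g[w]$ and $\Psi[w]+g[w]$ as integer combinations of products of coefficients at shorter words, whose bidegrees add up to that of $w$. By induction on the weight, Theorem B(1) holds for $\Phi$ and $\Psi$. So does B(4), with the opposite sign for $\Psi$.

Their depth-one coefficients have the same valuations as those of $g$, so §5 applies unchanged. Hence Theorem B(2), B(3) and Theorem C(1), C(2) also hold for $\Phi$ and $\Psi$.

## References

- [Br1] F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
- [Br2] F. Brown, *Mixed Tate motives over $\mathbb Z$*, Ann. of Math. 175 (2012).
- [Ch] A. Chatzistamatiou, *On integrality of $p$-adic iterated integrals*, J. Algebra 474 (2017); arXiv:1501.05760.
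- [Co] R. Coleman, *Dilogarithms, regulators and $p$-adic $L$-functions*, Invent. Math. 69 (1982).
- [CK] A. Connes, D. Kreimer, *Renormalization in quantum field theory and the Riemann–Hilbert problem I*, Comm. Math. Phys. 210 (2000).
- [De] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in Galois Groups over $\mathbb Q$, Springer, 1989.
- [DG] P. Deligne, A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. Éc. Norm. Supér. 38 (2005).
- [Dr] V. Drinfel'd, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).
- [EV] H. Esnault, E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986).
- [Fu1] H. Furusho, *$p$-adic multiple zeta values I*, Invent. Math. 155 (2004).
- [Fu2] H. Furusho, *$p$-adic multiple zeta values II*, Amer. J. Math. 129 (2007).
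- [Ja] D. Jarossay, *A bound on the norm of overconvergent $p$-adic multiple polylogarithms*, arXiv:1503.08756.
- [Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
- [OA] OpenAI, *The Deligne–Drinfeld conjecture*, preprint, 2026.
- [Se] S. Seki, *On the refined Kaneko–Zagier conjecture*, arXiv:2611.24933.
- [Ün] S. Ünver, *Drinfel'd–Ihara relations for the crystalline Frobenius*, arXiv:math/0310386; see also *Drinfel'd–Ihara relations for $p$-adic multi-zeta values*, J. Number Theory 133 (2013).
- [Wa] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
- [Wi] T. Willwacher, *The Deligne–Drinfeld conjecture after OpenAI*, arXiv:2610.15592.
- [Ya] G. Yamashita, *Bounds for the dimensions of $p$-adic multiple $L$-value spaces*, Doc. Math., Extra Volume Suslin (2010).
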